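\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[theorem]{Construction}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\codim}{codim}

\title{The Ambient Dimension of Binary Dual Hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture that a dimensional dual hyperoval of rank $r$ over $\F_2$ spans a space of dimension at most $r(r+1)/2$. This bound is attained for every $r$. Additionally, we show that for large $r$ exactly four dual hyperovals attain it, and that every dual hyperoval within a constant of the bound is a quotient of one of these four. Both results are obtained by forcing certain triple intersection numbers to be constant.
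\end{abstract}

\section{Introduction}

Dimensional dual hyperovals are families of subspaces which generalize the dual hyperovals of a projective plane. Many examples are known over $\F_2$, but the largest dimension that such a family can span has been known only up to an error of two. In this paper, we determine this dimension, and in large rank we classify the families that reach it.

A \textit{dual hyperoval} of \textit{rank} $r$ over $\F_q$ is a set of $(q^r-1)/(q-1)+1$ subspaces of dimension $r$ such that any two meet in a one-dimensional subspace and any three meet trivially. Their sum is the \textit{ambient space}. These objects were introduced by Huybrechts and Pasini~\cite{HP} and Del Fra~\cite{DF}. Much of the literature uses the projective dimension $d=r-1$. Further background is given in the surveys of Yoshiara~\cite{Ysurvey} and Dempwolff~\cite{Dsurvey}.

Yoshiara~\cite{Y} proved that the ambient space has dimension at most $r(r+1)/2$ if $q>2$, and at most $r(r+1)/2+2$ if $q=2$. It has been conjectured that the first bound also holds for $q=2$; see, for instance, Taniguchi~\cite{T10}. We are not aware of any earlier improvement of Yoshiara's bound. Theorem~\ref{thmBound} proves the conjecture for every rank.

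Four families of binary dual hyperovals with ambient dimension $r(r+1)/2$ are known. They are due to Huybrechts~\cite{H}, Buratti and Del Fra~\cite{BDF}, Thas and Van Maldeghem~\cite{TVM}, and Taniguchi~\cite{T09}. Theorem~\ref{thmClass} shows that there are no others once $r$ is large, and that every example of nearly this dimension is a quotient of one of them. We do not compute how large $r$ has to be, and we do not classify the extremal examples of small rank.

Our approach has a parallel in the work of Fern\'andez, Ihringer, Lato, and Munemasa~\cite{FILM} on distance-biregular graphs. They studied families of subspaces which cover every nonzero vector zero or $d$ times through the incidence graph of their cosets, and noted that the case $d=2$ leads to dual hyperovals. They also used the fact that an extremal condition can force a triple intersection number to be constant, which gives either a contradiction or a derived regular structure. For three members $A,B,Z$ of a binary dual hyperoval, the number of cosets of $A$ at distance two from both $B$ and $Z$ in the incidence graph is $|Z\cap(A+B)|/2$. We show that a large ambient space forces this number to be constant for $Z\not\subseteq A+B$, and we derive Steiner systems from this.

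Two of our ingredients have earlier sources. Bounding the ambient space by adding one member at a time goes back to Yoshiara~\cite{Y}. Dual hyperovals in which $Z\cap(A+B)$ always has dimension two are said to have \textit{Property~(T)}, and their connection with Steiner quadruple systems was studied by Buratti and Del Fra~\cite{BDF} and Del Fra and Yoshiara~\cite{DFY}.

Section~\ref{secPrelim} fixes the notation, and Section~\ref{secExamples} gives a uniform description of the extremal examples. In Section~\ref{secProperties}, we prove two bounds on the codimension of a subspace and two lemmas on triple intersections. We use these in Section~\ref{secBound} to prove the conjecture, and in Section~\ref{secClass} to obtain the classification.

\section{Dual Hyperovals}\label{secPrelim}

\subsection{Definitions}

Throughout, $\cS$ is a dual hyperoval of rank $r\ge2$ over $\F_2$ with ambient space $U$. It has $N=2^r$ \textit{members}. For distinct members $X$ and $Y$, we write $XY$ for the nonzero vector in $X\cap Y$. For fixed $X$, the map $Y\mapsto XY$ is a bijection from $\cS\setminus\{X\}$ to $X\setminus\{0\}$. We will often use this to define a member.

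A dual hyperoval is a \textit{quotient} of another one of the same rank if some linear map between the ambient spaces sends the members of the second onto the members of the first.

\subsection{Notation and Basic Properties}

Let $T(m)=m(m+1)/2$. For a subspace $W$ of $U$, we write $\codim W=\dim U/W$, we let $\cS(W)$ be the set of members contained in $W$, and we put
\[ c_W(Y)=\dim (Y+W)/W=r-\dim(Y\cap W). \]

\begin{lemma}\label{half}
If $W\neq U$, then $|\cS(W)|<N/2$.
\end{lemma}

\begin{proof}
A member $X\not\subseteq W$ has at least $N/2$ vectors outside $W$. They lie on distinct further members, and none of these is contained in $W$.
\end{proof}

Let $X\not\subseteq W$ be a member. We say that a member $Y\ne X$ \textit{stalls} in the step from $W$ to $W+X$ if $XY\in W$.

\begin{lemma}\label{step}
If $c=c_W(X)>0$, then exactly $2^{r-c}-1$ members stall, and they include those in $\cS(W)$. Every other member $Y$ satisfies $c_{W+X}(Y)\le c_W(Y)-1$.
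\end{lemma}

\begin{proof}
The stalling members correspond to the nonzero vectors of $X\cap W$. If $Y\neq X$ does not stall, then $XY$ lies in $Y\cap(W+X)$ but not in $Y\cap W$.
\end{proof}

Two members span a space of dimension $2r-1$, and three members span a space of dimension at most $3r-3$. We call three members \textit{independent} if equality holds. If $A,B,C$ are independent, then
\begin{equation}\label{eqInd}
A\cap(B+C)=\langle AB,AC\rangle .
\end{equation}
A \textit{$2$-span} is the sum of two members, and a \textit{$3$-span} is the sum of three independent members. These members are its \textit{generators}. By Lemma~\ref{step}, a $j$-span $W$ with $m=r-j$ satisfies
\begin{equation}\label{eqSpan}
\begin{gathered}
\dim W=T(r)-T(m),\qquad c_W(Y)\le m+1 \text{ for all } Y,\\
c_W(Y)\le m \text{ for all but at most one } Y.
\end{gathered}
\end{equation}

\section{Examples}\label{examples}\label{secExamples}

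Let $V$ be a vector space of dimension $r+1$ over $\F_2$. Let $\cA_0$ be a hyperplane of $V$, and let $\cA=V\setminus\cA_0$. We regard the elements of $V$ as the linear forms of a polynomial ring, and we let $P$ be the space of homogeneous quadratic polynomials. Then $\dim P=T(r)+r+1$. For $u\in\cA$ and $e\in\cA_0$, define subspaces of $P$ by
\[ M_u=\{ux:x\in V\},\qquad Q=\{x^2:x\in V\},\qquad K_e=\{x^2+xe:x\in V\}. \]
The spaces $M_u$ and $Q=K_0$ have dimension $r+1$, while $K_e$ has dimension $r$ for $e\neq0$.

\begin{const}\label{models}
Fix $o,v\in\cA$ and a nonzero $e\in\cA_0$. For each row of the following table, take the images in $P/K$ of the $N+1$ spaces $Q$ and $M_u$ with $u\in\cA$, and omit the one indicated.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Family} & K & \text{Omitted} & \text{Name}\\ \hline
\cS_1 & M_o & M_o & \text{Veronesean}\\
\cS_2 & Q & Q & \text{Huybrechts}\\
\cS_3 & K_e+\langle e^2\rangle & Q & \text{Buratti--Del Fra}\\
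\cS_4 & K_e+\langle ev\rangle & M_v & \text{Taniguchi}\\ \hline
\end{array}
\]
\end{const}

In each case $\dim P/K=T(r)$. The affine group of $\cA$ shows that each family is independent of the choice of $o$, $e$, and $v$ up to isomorphism. The families $\cS_1$ and $\cS_2$ are the usual models of the Veronesean and Huybrechts dual hyperovals. The other two names will be justified, for large $r$, at the end of Section~\ref{secClass}. A bilinear model of the Buratti--Del Fra dual hyperoval was given earlier by Taniguchi and Yoshiara~\cite{TY}.

\begin{theorem}[\cite{H,BDF,TVM,T09}; see also~\cite{T10}]\label{known}
For $r\ge4$, the Veronesean, Huybrechts, Buratti--Del Fra, and Taniguchi dual hyperovals of rank $r$ over $\F_2$ have ambient dimension $T(r)$ and are pairwise non-isomorphic. The Buratti--Del Fra dual hyperoval has Property~(T).
\end{theorem}

\section{Properties}\label{secProperties}

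In this section, we collect the tools that are common to both main results.

\subsection{An Averaged Bound}

For $c\ge1$, let
\[ \delta(c)=\frac{c}{1-2^{-c}}=c+\frac{c}{2^c-1},\qquad \varphi(c)=\delta(1)+\dots+\delta(c), \]
and let $\varphi(0)=0$. Since $c<\delta(c)\le c+1$, the function $\delta$ is increasing. Since $\sum_{i\ge1}i/(2^i-1)=2.744\ldots$, we have $\varphi(c)<T(c)+2.75$.

\begin{proposition}\label{average}
Every subspace $W$ of $U$ satisfies
\[ \codim W\le\frac1N\sum_{Y\in\cS}\varphi(c_W(Y)). \]
\end{proposition}

\begin{proof}
We use induction on $\codim W$, the case $W=U$ being trivial. Choose a member $X$ for which $c=c_W(X)$ is positive and minimal, and replace $W$ by $W+X$. The left side decreases by $c$, and no term on the right increases. There are $N(1-2^{-c})$ members $Y\ne X$ that do not stall. Each has $c_W(Y)\ge c$, so its term decreases by at least $\delta(c)$. Thus the right side decreases by at least $c$.
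\end{proof}

Taking $W=0$ recovers Yoshiara's bound $\dim U\le T(r)+2$.

\subsection{The Excess}

We define the \textit{excess} of $W$ over $m$ by
\[ E_m(W)=\sum_{Y\in\cS}\max\{0,\,c_W(Y)-m\}. \]
If $m\ge1$ and $c=c_W(X)>0$, then Lemma~\ref{step} gives
\begin{equation}\label{eqExcess}
E_{m-1}(W+X)\le E_m(W)+2^{r-c}-1-|\cS(W)|.
\end{equation}

\begin{lemma}\label{endgame}
If $E_1(W)\le N/2$, then $\codim W\le2$. If $E_1(W)\le N/4$, then $\codim W\le1$.
\end{lemma}

\begin{proof}
We consider the images of the members in $U/W$. Call a nonzero vector $u\in U/W$ \textit{thin} if it spans the image of some member. That member has $N/2$ vectors mapping to $u$, so a thin vector lies in the images of more than $N/2$ members.

Suppose $E_1(W)\le N/2$. Three linearly independent thin vectors would give
\[ 3N/2<\sum_Y c_W(Y)\le N+E_1(W)\le 3N/2 . \]
So the thin vectors span a space of dimension at most two. Its preimage contains all members with $c_W(Y)\le1$, and there are at least $N/2$ of these. By Lemma~\ref{half}, the thin vectors span $U/W$.

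Now suppose $\nu=E_1(W)\le N/4$ and $\codim W=2$. Then exactly $\nu$ members map onto $U/W$. There are two thin vectors, and some image contains both, so $\nu>0$. A member mapping onto $U/W$ has $N/4$ vectors mapping to the third nonzero vector $u$. They lie on $N/4$ other members, and at most $\nu-1$ of these map onto $U/W$. Hence $u$ is thin as well. Counting pairs of a nonzero vector and a member whose image contains it, we get $3N/2<N+2\nu$, a contradiction.
\end{proof}

\begin{proposition}\label{plusOne}
If $1\le m\le r$ and $E_m(W)\le2^{r-m}$, then $\codim W\le T(m)+1$. If equality holds and $m\ge2$, then some member $X$ has $c_W(X)=m$.
\end{proposition}

\begin{proof}
The case $m=1$ is Lemma~\ref{endgame}, and we proceed by induction. If some $X$ has $c_W(X)=m$, then $E_{m-1}(W+X)\le2^{r-m+1}$ by \eqref{eqExcess}, so $\codim W\le m+T(m-1)+1$. Otherwise, every member with $c_W(Y)\ge m$ contributes to $E_m(W)$. Then $E_{m-1}(W)\le2E_m(W)$, so $\codim W\le T(m-1)+1$.
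\end{proof}

\subsection{Triple Intersections}

A member $Z$ is \textit{regular} for a $j$-span $W$ if $Z\not\subseteq W$ and the $j$ vectors in which $Z$ meets the generators form a basis of $Z\cap W$. A pair of members $\{A,B\}$ is \textit{full} if $A+B$ contains a third member. A \textit{quad} is a set of four members, each of which meets the other three in vectors that sum to zero.

\begin{lemma}\label{pairs}
Let $Z$ be regular for $A+B$, and define $Z'$ by $ZZ'=ZA+ZB$.
\begin{enumerate}
\item[(a)] If $E\neq A,B$ is a member contained in $A+B$, then $Z'=E$. In particular, there is at most one such $E$.
\item[(b)] If $Z'$ is regular for $A+B$, then $\{A,B,Z,Z'\}$ is a quad.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the vector $ZE$ is a nonzero element of $\langle ZA,ZB\rangle$ other than $ZA$ and $ZB$. In (b), we similarly have $Z'Z=Z'A+Z'B$. Then $AZ+AZ'=BZ+BZ'$ is a nonzero vector of $A\cap B$, so it equals $AB$.
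\end{proof}

\begin{lemma}\label{triples}
Let $W=A+B+C$ be a $3$-span, and define $D$ by $AD=AB+AC$. Let $Z$ be regular for $W$ with $ZA\notin B+C$, $ZB\notin A+C$, and $ZC\notin A+B$. Define $Z^*$ by $ZZ^*=ZA+ZB+ZC$, and suppose that $Z^*$ is regular for $W$. Then
\[ AZ+AZ^*=AF\quad\text{for some } F\in\{B,C,D\}. \]
If moreover $\{A,F,Z,Z^*\}$ is a quad, then $ZD\in W$.
\end{lemma}

\begin{proof}
The vector $ZZ^*$ is a sum of some of $Z^*A$, $Z^*B$, and $Z^*C$. If $Z^*C$ did not occur, then $ZC\in A+B$. By symmetry, all three occur. Hence
\[ AZ+AZ^*=(BZ+BZ^*)+(CZ+CZ^*) \]
is a nonzero vector of $A\cap(B+C)$, and the first claim follows from \eqref{eqInd}. If $\{A,F,Z,Z^*\}$ is a quad, then $ZF=ZA+ZZ^*=ZB+ZC$. This excludes $F=B$ and $F=C$, so $ZD=ZB+ZC\in W$.
\end{proof}

\section{Bounding the Dimension}\label{secBound}

\begin{theorem}\label{thmBound}
The ambient space of a dual hyperoval of rank $r$ over $\F_2$ has dimension at most $r(r+1)/2$.
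\end{theorem}

Proposition~\ref{plusOne} with $W=0$ and $m=r$ gives $\dim U\le T(r)+1$. For the rest of this section, we assume that
\begin{equation}\label{eqAssume}
\dim U=T(r)+1,
\end{equation}
and we derive a contradiction.

\subsection{Small Rank}

\begin{lemma}\label{small}
We have $r\ge7$.
\end{lemma}

\begin{proof}
We construct subspaces $W_0=0,W_1,\ldots,W_{r-1}$ such that $W_j$ contains at least $j$ members and satisfies
\[ \codim W_j=T(r-j)+1,\qquad E_{r-j}(W_j)\le\sum_{i=0}^{j-1}(2^i-1-i). \]
The sum is less than $2^j$. So for $j\le r-2$, Proposition~\ref{plusOne} gives a member $X$ with $c_{W_j}(X)=r-j$, and by \eqref{eqExcess} we can take $W_{j+1}=W_j+X$.

For $r=2,3,4,5,6$, we find that $E_1(W_{r-1})$ is at most $0,0,1,5,16$, respectively. In each case this is at most $N/4$. As $\codim W_{r-1}=2$, this contradicts Lemma~\ref{endgame}.
\end{proof}

\subsection{Constant Intersection Numbers}

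\begin{proposition}\label{constant}
Let $W$ be a $j$-span with $j\in\{2,3\}$. Then every member $Z\not\subseteq W$ satisfies $\dim(Z\cap W)\le j$.
\end{proposition}

\begin{proof}
Let $m=r-j\ge4$, so that $\codim W=T(m)+1$ by \eqref{eqSpan} and \eqref{eqAssume}. Suppose that $c=c_W(Z)$ satisfies $1\le c\le m-1$.

If $c=m-1$, then \eqref{eqSpan} and \eqref{eqExcess} give $E_{m-1}(W+Z)\le2^{r-m+1}$. By Proposition~\ref{plusOne},
\[ \codim W\le(m-1)+T(m-1)+1=T(m), \]
a contradiction.

Now let $c\le m-2$. We apply Proposition~\ref{average} to $W+Z$. At least $j+1$ members are contained in $W+Z$ and contribute nothing. Each remaining member contributes at most $\varphi(m-1)$, with two corrections. Each of the at most $2^{r-c}-1-j$ stalling members outside $W$ may contribute an additional $\delta(m)$. The exceptional member in \eqref{eqSpan} may contribute a further $\delta(m+1)\le(j+1)\delta(m)$. Since $(j+1)/N\ge2^{-m-1}$, we obtain
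\[ \codim W\le h(c):=c+2^{-c}\delta(m)+(1-2^{-m-1})\varphi(m-1). \]
The function $h$ is convex, so it suffices to show that $h(1)$ and $h(m-2)$ are less than $T(m)+1$. For $m\le6$, the values rounded upwards are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
m & h(1) & h(m-2) & T(m)+1\\ \hline
4 & 10.98 & 10.91 & 11\\
5 & 15.75 & 15.82 & 16\\
6 & 21.44 & 21.77 & 22\\ \hline
\end{array}
\]
For $m\ge7$, we use $\varphi(m-1)<T(m)-m+2.75$ and $\delta(m)<m+0.1$ to get
\[ h(1)<T(m)+3.8-\frac m2,\qquad h(m-2)<T(m)+0.75+\frac{4m}{2^m-1}. \]
Both bounds are less than $T(m)+1$.
\end{proof}

In particular, every member not contained in $A+B$ is regular for $A+B$.

\subsection{Derived Steiner Systems}

We show that either the full pairs or the quads give a Steiner system, and that in both cases the number of members in a span grows quickly.

\begin{lemma}\label{caseFull}
Suppose that some pair is full. Then there is a member $B$ which lies in no full pair, and every pair not containing $B$ is full.
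\end{lemma}

\begin{proof}
By Lemma~\ref{pairs}(a), the sum of a full pair contains exactly three members. We call such a triple a \textit{block}. Any two members of a block span the same space, so two blocks share at most one member.

Let $\{A,Z,E\}$ be a block. Since $N-1$ is odd, there is a member $B$ such that $\{A,B\}$ is not full. Lemma~\ref{pairs}(b) gives a quad $\{A,B,Z,Z'\}$, and Lemma~\ref{pairs}(a) gives $BE=BA+BZ=BZ'$. Thus $\{A,B,Z,E\}$ is a quad. In particular $ZB=ZA+ZE$, which determines $B$. So a member of a block lies in exactly one pair that is not full.

Hence every $Z\ne A,B$ lies in a block $\{A,Z,E\}$, and $\{A,B,Z,E\}$ is a quad. Suppose that $\{B,Z,F\}$ is a block. It does not contain $A$, so $AF=AB+AZ=AE$ and $F=E$. Then two distinct blocks contain $Z$ and $E$, a contradiction. Thus $B$ lies in no block. Every other member lies in a block, so the only pair containing it that is not full is its pair with $B$.
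\end{proof}

\begin{lemma}\label{caseQuad}
Suppose that no pair is full. Then any three members are independent, and their sum contains a fourth member.
\end{lemma}

\begin{proof}
Every member other than $A$ and $B$ is regular for $A+B$. So any three members are independent. By Lemma~\ref{pairs}(b), every relation $ZA+ZB=ZZ'$ gives a quad $\{A,B,Z,Z'\}$.

Let $\{A,B,C,D\}$ be a quad, and suppose that $W=A+B+C$ contains no fourth member. If $Z\notin\{A,B,C,D\}$, then \eqref{eqInd} shows that $ZA\notin B+C$, $ZB\notin A+C$, and $ZC\notin A+B$. Therefore $ZA,ZB,ZC$ are linearly independent, and $Z$ is regular for $W$ by Proposition~\ref{constant}.

As $D\not\subseteq W$, we can choose $Z$ with $ZD\notin W$. Then $Z\notin\{A,B,C,D\}$. The member $Z^*$ of Lemma~\ref{triples} is not $A$, $B$, or $C$, and it is not $D$ since $ZZ^*\in W$. So $Z^*$ is regular too. The relation $AZ+AZ^*=AF$ gives a quad, and Lemma~\ref{triples} yields $ZD\in W$, a contradiction.
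\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBound}]
In the case of Lemma~\ref{caseFull}, let $\cS'=\cS\setminus\{B\}$, and otherwise let $\cS'=\cS$. Let $W$ be a subspace such that $\mathcal P=\cS'\cap\cS(W)$ is nonempty, and let $X\in\cS'\setminus\mathcal P$. We claim that $W+X$ contains at least $2|\mathcal P|$ members of $\cS'$.

In the first case, the third members of the blocks through $\{X,A\}$ with $A\in\mathcal P$ are distinct. They lie in $\cS'$ and in $W+X$, but not in $W$. This proves the claim.

In the second case, fix $A\in\mathcal P$. For $C\in\mathcal P\setminus\{A\}$, let $E_C$ be a fourth member in $A+C+X$. Any three members in $A+C+X$ span it. As $X\not\subseteq W$, this space contains no member of $\mathcal P$ other than $A$ and $C$. Hence $E_C\notin\mathcal P$. Moreover $A+C+X=A+X+E_C$, so $E_C$ determines $C$. Together with $X$, this gives $|\mathcal P|$ new members and proves the claim.

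Now let $W_1\in\cS'$. As long as $W_j\ne U$, Lemma~\ref{half} gives a member $X\in\cS'$ outside $W_j$, and we put $W_{j+1}=W_j+X$. By the claim, $W_j$ contains at least $2^{j-1}$ members. They meet $X$ in distinct nonzero vectors, so $\dim(X\cap W_j)\ge j$. By Lemma~\ref{half}, the chain reaches $U$ at $W_r$ at the latest. Therefore $\dim U\le r+(r-1)+\dots+1$, contradicting \eqref{eqAssume}.
\end{proof}

\section{Dual Hyperovals Near the Bound}\label{secClass}

\begin{theorem}\label{thmClass}
For every $t\ge0$ there is an $r_0$ with the following property. Every dual hyperoval of rank $r\ge r_0$ over $\F_2$ with ambient dimension at least $r(r+1)/2-t$ is a quotient of the Veronesean, Huybrechts, Buratti--Del Fra, or Taniguchi dual hyperoval. In particular, for large $r$ these are the only dual hyperovals of ambient dimension $r(r+1)/2$.
\end{theorem}

In this section, we fix $t$ and assume that $\dim U\ge T(r)-t$. The constants implied by $O(\cdot)$ depend only on $t$, and $r$ is large in terms of $t$.

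\subsection{Almost Constant Intersection Numbers}

\begin{lemma}\label{almost}
Let $m=r-O(1)$. Suppose that $\dim W\le T(r)-T(m)$, and that all but $O(1)$ members satisfy $c_W(Y)\le m$. Then the following hold.
\begin{enumerate}
\item[(a)] We have $\dim W\ge T(r)-T(m)-t-3$.
\item[(b)] Every member $Z\not\subseteq W$ has $\dim(Z\cap W)=O(1)$, and $|\cS(W)|=O(1)$.
\item[(c)] Only $O(1)$ members satisfy $c_W(Y)<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Proposition~\ref{average}, any $O(1)$ members contribute $O(r^2/N)$ to the average. So $\codim W<T(m)+3$, which gives (a).

For (b), we may assume that $c=c_W(Z)\le m$. Applying Proposition~\ref{average} to $W+Z$, we get
\[ T(m)-t\le\codim W\le c+T(m-1)+3+2^{-c}(m+1). \]
Since $2^{-c}(m+1)\le(m-c)/2+1$, this implies $m-c\le2t+8$. Such a member $Z$ exists because $\dim W=O(r)$. The members in $\cS(W)$ meet it in distinct vectors of $Z\cap W$, which proves (b).

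For (c), let $\mathcal L$ be the set of members with $c_W(Y)<m$, and let $W_0=W$. Suppose that $i\le t+3$ and that $W_i$ has the following properties:
\begin{itemize}
\item $\dim W_i\le T(r)-T(m-i)-i$;
\item all but $O(1)$ members satisfy $c_{W_i}(Y)\le m-i$;
\item all but $O(1)$ members of $\mathcal L$ satisfy $c_{W_i}(Y)\le m-i-1$.
\end{itemize}
If $|\mathcal L|$ exceeds a suitable constant, then by (b) there is a $Z\in\mathcal L$ with $0<c_{W_i}(Z)\le m-i-1$. Again by (b), only $O(1)$ members stall in the step to $W_{i+1}=W_i+Z$. So $W_{i+1}$ has the same three properties with $i+1$ in place of $i$. But then $W_{t+4}$ contradicts (a).
\end{proof}

By \eqref{eqSpan}, the lemma applies to every $2$-span and $3$-span $W$. Thus all but $O(1)$ members are regular for $W$. Further, only $O(1)$ vectors of $W$ lie on members that are neither regular for $W$ nor contained in $W$. With Lemma~\ref{pairs}, we obtain the following two statements.
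\begin{enumerate}
\item[(F)] If $\{A,B\}$ is full, then $A+B$ contains a unique third member $E$, and $ZA+ZB=ZE$ for all but $O(1)$ members $Z$.
\item[(Q)] If $\{A,B\}$ is not full, then all but $O(1)$ members $Z$ lie in a quad $\{A,B,Z,Z'\}$.
\end{enumerate}

\begin{lemma}\label{dichotomy}
Either all but $O(N)$ pairs are full, or only $O(N)$ pairs are full.
\end{lemma}

\begin{proof}
Consider the triples $(A,B,Z)$ such that $\{A,B\}$ is not full and $\{A,Z\}$ is full, with third member $E$. By (F) and (Q), all but $O(N^2)$ of them satisfy $BA+BZ=BE$ and lie in a quad. This quad is $\{A,B,Z,E\}$, so $ZB=ZA+ZE$, and $B$ is determined by $A$ and $Z$. Hence there are only $O(N^2)$ such triples in total.

Let $d(A)$ be the number of full pairs containing $A$. We have shown that
\[ \sum_A\min\{d(A),\,N-1-d(A)\}=O(N). \]
Let $p$ be the number of members with $d(A)\ge N/2$. Every pair consisting of one of these members and one of the others is counted in the sum, so $p(N-p)=O(N)$. Thus $p=O(1)$ or $N-p=O(1)$, and the result follows.
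\end{proof}

We refer to the two alternatives as the \textit{full case} and the \textit{quad case}.

\begin{lemma}\label{planes}
For all but $O(N^2)$ triples $(A,B,C)$, there is a member $E$ such that $ZA+ZB+ZC=ZE$ for all but $O(1)$ members $Z$.
\end{lemma}

\begin{proof}
In the full case, for all but $O(N^2)$ triples the pair $\{A,B\}$ is full with a third member $F$, and $\{F,C\}$ is full with a third member $E$. Here we use that $B$ and $F$ determine $A$. Applying (F) twice gives the result.

In the quad case, define $D$ by $AD=AB+AC$. For all but $O(N^2)$ triples, $W=A+B+C$ is a $3$-span and none of $\{A,B\}$, $\{A,C\}$, $\{B,C\}$, $\{A,D\}$ is full. Consider such a triple, and suppose that $W$ contains no fourth member. Then all but $O(1)$ members $Z$ satisfy the hypotheses of Lemma~\ref{triples}. By (Q), applied to the pairs $\{A,F\}$ with $F\in\{B,C,D\}$, we get $ZD\in W$ for all but $O(1)$ members $Z$. This contradicts $D\not\subseteq W$.

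So $W$ contains a fourth member $E$. It is not contained in $A+B$, $A+C$, or $B+C$, so it meets these spaces in $O(1)$ vectors. For all but $O(1)$ members $Z$, the vector $ZE$ therefore lies in $\langle ZA,ZB,ZC\rangle$ but in none of the three spaces. Hence $ZE=ZA+ZB+ZC$.
\end{proof}

\subsection{Coordinates}

We use the following form of the linearity test.

\begin{theorem}[Blum, Luby, and Rubinfeld~\cite{BLR}; see also~\cite{BCLR}]\label{blr}
Let $h$ be a map between finite abelian groups such that $h(x+y)\ne h(x)+h(y)$ for a proportion $\varepsilon<1/6$ of the pairs $(x,y)$. Then $h$ differs from some homomorphism on a proportion at most $2\varepsilon$ of its domain.
\end{theorem}

The same statement holds for affine maps over $\F_2$ and the condition $h(a+b+c)=h(a)+h(b)+h(c)$. Indeed, we can fix a value of $c$ with at most the average number of failures and consider $x\mapsto h(c+x)+h(c)$.

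We now return to the notation of Section~\ref{secExamples}.

\begin{proposition}\label{coordinates}
There are a surjective linear map $\pi\colon P\to U$, a set $G\subseteq\cA$ with $|\cA\setminus G|=O(1)$, and distinct members $X_s$ for $s\in G$ with the following properties.
\begin{enumerate}
\item[(a)] For $s\in G$, the map $u\mapsto\pi(su)$ is a bijection from $\cA$ to $X_s$. In particular, $X_s=\pi(M_s)$.
\item[(b)] We have $\pi(s\,\tau(s))=0$ for all $s\in\cA$, where either $\tau(s)=o$ for a fixed $o\in\cA$, or $\tau(s)=s+e$ for a fixed $e\in\cA_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By averaging, there is a member $Z_0$ such that the identity in Lemma~\ref{planes} holds with $Z=Z_0$ for all but $O(N^2)$ triples. Label every member $A\neq Z_0$ by the vector $Z_0A$, and label $Z_0$ by $0$. We identify $Z_0$ with $\cA$ as an affine space, and write $X_s$ for the member with label $s$. Let $g(s,u)=X_sX_u$ for $s\ne u$, and let $g(s,s)=0$. Then
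\[ g(s,a)+g(s,b)+g(s,c)=g(s,a+b+c) \]
for all but $O(N^3)$ quadruples $(s,a,b,c)$.

By Theorem~\ref{blr}, for all but $O(1)$ labels $s$ there is an affine map $f_s\colon\cA\to X_s$, and $f_s(u)=g(s,u)$ holds for all but $O(N)$ pairs $(s,u)$. Let $G$ consist of those $s$ for which $f_s(u)=g(s,u)=f_u(s)$ holds for more than $7N/8$ labels $u$. Since $g$ is symmetric, $|\cA\setminus G|=O(1)$.

If $s_1,\ldots,s_4\in G$ sum to zero, then the affine map $f_{s_1}+\dots+f_{s_4}$ vanishes on more than half of $\cA$, so it is zero. We apply Theorem~\ref{blr} to $s\mapsto f_s$, extended arbitrarily outside $G$. After removing $O(1)$ labels from $G$, we obtain a map $f\colon\cA\times\cA\to U$ that is affine in each variable and satisfies $f(s,\cdot)=f_s$ for $s\in G$.

A nonzero polynomial map of degree at most two over $\F_2$ is nonzero on at least a quarter of its domain. As $f=g$ on all but $O(N)$ pairs, it follows that $f$ is symmetric. So $f(s,u)=\pi(su)$ for a linear map $\pi\colon P\to U$. For $s\in G$, the affine map $f_s$ takes more than $N/2$ values in $X_s$, so it is a bijection. This proves (a), and $\pi$ is surjective by Lemma~\ref{half}.

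For $s\in G$, let $\tau(s)$ be the unique zero of $f_s$. In the full case, let $X_c$ be the third member in $X_a+X_b$. By (F), for all but $O(N^2)$ triples $(s,a,b)$ we have $s\in G$ and
\[ f(s,a+b+c)=g(s,a)+g(s,b)+g(s,c)=0. \]
Here we use that any two of $a,b,c$ determine the third, so that the $O(N)$ pairs with $f\ne g$ affect only $O(N^2)$ triples. Fixing suitable $a$ and $b$, we see that $\tau(s)$ is a constant $o$ for all but $O(1)$ labels $s$.

In the quad case, (Q) shows that all but $O(N^2)$ triples $(s,a,b)$ lie in a quad with labels $s,a,b,c$, where $s,a\in G$ and $f=g$ on all pairs of distinct labels in the quad. Here we use that any three members of a quad determine the fourth. Then $\tau(s)=a+b+c$ and $\tau(a)=s+b+c$. Fixing a suitable $a$ and putting $e=a+\tau(a)$, we see that $\tau(s)=s+e$ for all but $O(1)$ labels $s$.

Thus $f(s,o)$ or $f(s,s+e)$ vanishes for all but $O(1)$ labels $s$. These maps have degree at most two in $s$, so the one in question vanishes identically. This proves (b).
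\end{proof}

\subsection{The Classification}

Let $R=M_o$ or $R=K_e$, according to the two cases of Proposition~\ref{coordinates}(b). Since $\cA$ spans $V$, we have $R\subseteq\ker\pi$. Since $\dim R\ge r$ and $\dim U\ge T(r)-t$, we have $\dim(\ker\pi/R)\le t+1$. Let $\mathcal M$ be the set consisting of $Q$ and the spaces $M_u$ with $u\in\cA$.

\begin{lemma}\label{separate}
If $L,L'\in\mathcal M$ are distinct, then $\dim(\pi(L)\cap\pi(L'))=O(1)$.
\end{lemma}

\begin{proof}
We may assume that $L,L'\neq R$. We have $\dim L=\dim L'=r+1$ and $\dim(L+L')=2r+1$, so it suffices to show that $R\cap(L+L')$ has $O(1)$ elements. An element of $R$ has the form $xo$ or $x(x+e)$ with $x\in V$.

Suppose that it lies in $M_u+M_{u'}$. The ideal generated by $u$ and $u'$ is prime, so one of the two factors lies in $\langle u,u'\rangle$. If $R=M_o$, then $o\notin\langle u,u'\rangle$. So there are $O(1)$ choices for $x$.

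Suppose that it lies in $Q+M_u$. Let $w=o$ or $w=e$, as appropriate. As $L,L'\neq R$, we have $w\notin\langle u\rangle$. Modulo $u$, the product $xw$ is the square of a linear form, so $x\in\langle u,w\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmClass}]
Let $s\in G$, and let $y$ be a nonzero vector of $X_s$. Then $y=\pi(su)$ for a unique $u\in\cA\setminus\{\tau(s)\}$. If $u\in G\setminus\{s\}$, then $y=X_sX_u$. Otherwise, we say that $y$ has \textit{type} $Q$ in $X_s$ if $u=s$, and \textit{type} $M_u$ if $u\notin G$. There are $O(1)$ types, and a vector of type $L$ lies in $\pi(L)$.

We first show that $\ker\pi$ contains one of the four spaces $K$ in Construction~\ref{models}. This is clear unless $\tau(s)=s+e$ with $e\ne0$. In that case, let $s,s+e\in G$. The vector $X_sX_{s+e}$ lies on no third member, so it has a type in both $X_s$ and $X_{s+e}$. There are $N/2-O(1)$ such vectors. By Lemma~\ref{separate}, the two types agree for some $s$. Then either $\pi(s^2)=\pi((s+e)^2)$, or $\pi(sv)=\pi((s+e)v)$ for some $v\in\cA$. Thus $e^2$ or $ev$ lies in $\ker\pi$, as required.

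Every $L\in\mathcal M$ meets $K$ nontrivially. Indeed, $M_u$ contains $u\,\tau(u)$, and $Q$ contains $o^2$, all squares, $e^2$, or $v^2=v(v+e)+ev$ in the four respective cases. Hence $\dim\pi(L)\le r$.

Now let $Y$ be a member other than the $X_s$ with $s\in G$. Each vector $YX_s$ has a type in $X_s$. So all but $O(1)$ vectors of $Y$ are covered by $O(1)$ subspaces $Y\cap\pi(L)$. The largest of them has index $O(1)$ in $Y$. By Lemma~\ref{separate}, each of the others then has $O(1)$ elements. Thus the largest has more than $N/2$ elements, and $Y=\pi(L)$.

So the $N$ members of $\cS$ are among the $N+1$ spaces $\pi(L)$ with $L\in\mathcal M$. It remains to check that the space omitted in Construction~\ref{models} is not a member. In the first two cases its image is zero. In the fourth case, $K$ contains $v^2$ and $ev$, so $\dim\pi(M_v)\le r-1$. In the third case, whenever $s,s+e\in G$, the nonzero vector $\pi(s^2)$ lies in $X_s$, $X_{s+e}$, and $\pi(Q)$. If $\pi(Q)$ were a member, it would equal $X_s$ or $X_{s+e}$ for every such $s$, which is impossible. Therefore $\cS$ is the image of one of $\cS_1,\ldots,\cS_4$ under a linear map.

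If $\dim U=T(r)$, then this map is an isomorphism. Applying this to the four non-isomorphic dual hyperovals of Theorem~\ref{known}, we see that for large $r$ they are exactly $\cS_1,\ldots,\cS_4$. This completes the proof.
\end{proof}

In $\cS_4$, the image of $Q$ is contained in the sum of the images of $M_s$ and $M_{s+e}$, so Property~(T) fails. For large $r$, it follows that $\cS_3$ is the Buratti--Del Fra dual hyperoval and $\cS_4$ is the Taniguchi dual hyperoval.

\end{document}
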